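# A maximum principle linearizes unitary Brownian motions

Claude

*Autonomous unpublished manuscript*

> A short proof is given of Tsirelson's theorem that a Brownian motion in the unitary group of a Hilbert space, taken with the strong topology, is driven by countably many real Brownian motions. The real motions are limits of Riemann sums of matrix elements. The variance left after conditioning on them defines a compact operator, and a maximum principle shows that this operator is zero. Neither quantum probability nor stochastic integration is needed.

## Introduction

Increments of a process in a group are multiplied, while increments of a process in a linear space are added. Can the information carried by independent increments of the first kind always be carried by those of the second kind? For Brownian motions in a Lie group it can: one passes to the Lie algebra. The unitary group $\mathrm U(H)$ of an infinite-dimensional Hilbert space, with the strong topology, offers no such passage, because its one-parameter subgroups have unbounded generators with unrelated domains. Independence and stationarity alone do not suffice either, as the examples of Tsirelson and Vershik [12] show.

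Tsirelson [10, Th. 1.6] proved that the answer for $\mathrm U(H)$ is nevertheless positive. His proof decomposes $L_2$ of the noise into a direct integral over compact subsets of the time axis. It then builds a family of quantum instruments on these sets, turns the family into a Markov process of density matrices, and shows by compactness that the sets are finite. Finally, a criterion based on von Neumann's uniqueness theorem converts finiteness into linearizability. The survey [11, Sect. 8] returns to the result, again through noncommutative probability. I know of no other proofs. Related theorems on quantum unitary processes assume norm continuity of the mean semigroup [8] or impose conditions on domains of generators [9].

The proof below uses only second moments. Sect. 1 states the theorem. Sect. 2 writes down the driving motions explicitly. Sect. 3 gives two estimates for the conditional variance of a matrix element, given these motions. Sect. 4 shows that this variance vanishes. Beyond elementary probability, two textbook facts are used: basic properties of the domain of the generator of a contraction semigroup, and the existence of a top eigenvector of a positive compact operator.

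Several ingredients have precedents.

- The mean semigroup, the insight that trace-class compactness is decisive, and the scheme of the routine passages to and from $l_2$ are taken from [10].
- Matrix elements of small increments serve to construct a noise space in [8, 9], and the estimate (2.1) is also used in [9].
- Lemma 2.2 is an easy instance of Lê's stochastic sewing [5], and Lemma 3.3 is a conditional Efron–Stein inequality [3] in two variables. Both are proved here directly.
- Conditioning a flow on a subnoise is familiar from Le Jan and Raimond [6].
- Sect. 4 is modelled on uniqueness proofs for linear stochastic equations by Barbato, Flandoli and Morandin [1]; see also Galeati and Luo [4, Prop. 3.4]. There, second moments of coordinates or Fourier modes are integrated in time, and their decay at infinity is played against a maximum principle. We have no preferred coordinates, and a top eigenvector takes the place of an extremal mode.

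**Definition.** A *Brownian motion* in a topological group is a process $(X(t))_{t\ge0}$ that starts at the unit, has continuous paths, and has stationary independent increments $X(t)X(s)^{-1}$. It is *linearizable* if it is the first component of a Brownian motion $(X,Y)$ in the product of the group with $l_2$, such that $X$ and $Y$ generate the same filtration.

As in [10], the theorem is stated in the language of noises.

## 1. Noises and their representations

Throughout, $H$ is a separable infinite-dimensional complex Hilbert space, and $\mathrm U(H)$ carries the strong operator topology, which coincides on it with the weak one. By $l_2$ we mean the additive group of the real Hilbert space, with the norm topology. Probability spaces are standard, so their $L_2$ spaces are separable. All $\sigma$-fields contain the null sets. The next two definitions are those of [10].

**1.1 Definition.** A *noise* is a probability space $(\Omega,\mathcal F,P)$ with a group $(T_t)_{t\in\mathbb R}$ of measure preserving transformations and sub-$\sigma$-fields $\mathcal F_{s,t}$, $s\le t$, subject to two requirements. First, $T_t$ carries $\mathcal F_{r,s}$ to $\mathcal F_{r+t,s+t}$. Second, for $r\le s\le t$ the $\sigma$-fields $\mathcal F_{r,s}$ and $\mathcal F_{s,t}$ are independent and together generate $\mathcal F_{r,t}$.

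**1.2 Definition.** A *representation* of the noise in a Polish group is a family $(X_{s,t})_{s\le t}$ of random elements of the group such that

(a) $T_t$ carries $X_{r,s}$ to $X_{r+t,s+t}$;

(b) $X_{s,t}$ is $\mathcal F_{s,t}$-measurable;

(c) $X_{r,t}=X_{s,t}X_{r,s}$ almost surely, for $r\le s\le t$;

(d) $P(X_{0,t}\notin W)\to0$ as $t\to0+$, for every neighborhood $W$ of the unit.

It is *continuous* if

(e) $P(X_{0,t}\notin W)=o(t)$ as $t\to0+$, for every such $W$,

and *faithful* if

(f) the variables $X_{0,s}$, $0\le s\le t$, generate $\mathcal F_{0,t}$, for every $t\ge0$.

**1.3 Theorem** (Tsirelson). *The groups $\mathrm U(H)$ and $l_2$ are Brown equivalent. That is, a noise has a faithful continuous representation in $\mathrm U(H)$ if and only if it has one in $l_2$.*

The proof is completed at the end of Sect. 4.

**1.4 Note.** Condition (e) is equivalent to the existence of a version with continuous paths [2, Th. 3(i)]. So the increments of a Brownian motion $X$ in $\mathrm U(H)$, extended to the whole time axis, form a faithful continuous representation of the noise they generate. The theorem supplies a representation $Y$ of the same noise in $l_2$, and the pair $(X(t),Y_{0,t})$ shows that $X$ is linearizable. This translation plays no part in the proof.

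## 2. From matrix elements to additive representations

Fix a representation $(X_{s,t})$ of a noise in $\mathrm U(H)$, and write $X_t=X_{0,t}$. The norm in $H$ is $\|\cdot\|$. The $L_2$ norm of a scalar or $H$-valued random variable is $\|\cdot\|_2$.

Define contractions $x_t$ by $x_tf=\mathbb E X_tf$; then $x_t^*g=\mathbb E X_t^*g$. By independence and stationarity, $(x_t)$ and $(x_t^*)$ are semigroups, and by 1.2(d) both are strongly continuous. Let $D$ and $D_*$ be the domains of their generators. Recall [7, Sect. 1.2] that the domain of the generator of a strongly continuous contraction semigroup is dense and invariant under the semigroup, and that each vector in it has a continuously differentiable orbit with bounded derivative.

Unitarity gives $\|(X_t-1)f\|_2^2=2\operatorname{Re}\langle f-x_tf,f\rangle$, and likewise for adjoints. Hence for $f\in D$ and $g\in D_*$ there are constants $c_f,c_g$ such that, for all $t\ge0$,

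$$
\|(X_t-1)f\|_2\le c_f\sqrt t,\qquad
\|(X_t^*-1)g\|_2\le c_g\sqrt t,\qquad
\|(x_t^*-1)g\|\le c_g\,t. \tag{2.1}
$$

**2.2 Lemma.** *For $f\in D$ and $g\in D_*$ there is a centered, square integrable representation $B=B^{f,g}$ of the noise in the additive group $\mathbb C$ such that*

$$
\big\|\langle X_tf,g\rangle-\langle x_tf,g\rangle-B_{0,t}\big\|_2=O(t)\qquad(t\to0+).
$$

*If $X$ is continuous, then so is $B$.*

**Proof.** Put $a_{s,t}=\langle(X_{s,t}-1)f,g\rangle$ and $b_{s,t}=a_{s,t}-\mathbb Ea_{s,t}$. For a partition $\pi=\{s=t_0<\dots<t_n=t\}$ put $\Delta_i=t_{i+1}-t_i$, $|\pi|=\max_i\Delta_i$, and $b(\pi)=\sum_i b_{t_i,t_{i+1}}$. Introduce the random vectors

$$
u_i=(X_{s,t_i}-1)f,\qquad w_i=(X^*_{t_i,t_{i+1}}-1)g .
$$

The identity $(VU-1)-(U-1)-(V-1)=(V-1)(U-1)$ gives $a_{s,t_{i+1}}-a_{s,t_i}-a_{t_i,t_{i+1}}=\langle u_i,w_i\rangle$. Summing over $i$,

$$
a_{s,t}-\sum_i a_{t_i,t_{i+1}}
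=\sum_i\langle u_i,w_i-\mathbb Ew_i\rangle+\sum_i\langle u_i,\mathbb Ew_i\rangle .
$$

The vector $u_i$ is $\mathcal F_{s,t_i}$-measurable, and $w_i$ is independent of $\mathcal F_{s,t_i}$. So the terms of the first sum on the right are martingale differences. By (2.1), the squared $L_2$ norm of that sum is at most

$$
\sum_i\|u_i\|_2^2\,\|w_i\|_2^2\le c_f^2c_g^2\,(t-s)^2 .
$$

The norm of the second sum is at most $\sum_i c_f\sqrt{t-s}\;c_g\Delta_i=c_fc_g(t-s)^{3/2}$. Centering does not increase the norm. Thus, with $K=2c_fc_g$,

$$
\|b_{s,t}-b(\pi)\|_2\le K(t-s)\qquad\text{whenever } t-s\le1. \tag{2.3}
$$

Now let $s<t$ be arbitrary, let $|\pi|\le1$, and let $\pi'$ refine $\pi$. The intervals of $\pi$ make independent centered contributions to $b(\pi)-b(\pi')$, and (2.3) applies to each of them. Therefore

$$
\|b(\pi)-b(\pi')\|_2^2\le K^2\sum_i\Delta_i^2\le K^2(t-s)|\pi| .
$$

Any two partitions have a common refinement, so $b(\pi)$ converges in $L_2$ as $|\pi|\to0$. Call the limit $B_{s,t}$, and put $B_{s,s}=0$. Properties 1.2(a–c) pass from the sums to the limit, and (2.3) yields the required estimate.

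Since $\mathbb Ea_{0,t}=O(t)$, we also have $\|B_{0,t}-a_{0,t}\|_2=O(t)$. By Chebyshev's inequality, for each $\varepsilon>0$,

$$
P\big(|B_{0,t}|>2\varepsilon\big)\le P\big(|\langle(X_t-1)f,g\rangle|>\varepsilon\big)+O(t^2).
$$

So $B$ inherits 1.2(d) from $X$, and also 1.2(e) if $X$ satisfies it. ∎

## 3. Conditional variance of a matrix element

For $0\le s\le t\le\infty$, let $\mathcal G_{s,t}$ be generated by all $B^{f,g}_{s',t'}$ with $[s',t']\subset[s,t]$, $f\in D$, $g\in D_*$. Put $\mathcal G=\mathcal G_{0,\infty}$. For a square integrable $\xi$, scalar or $H$-valued, write

$$
\Pi\xi=\mathbb E(\xi\mid\mathcal G),\qquad R\xi=\xi-\Pi\xi .
$$

Let $0\le s\le t<\infty$. By additivity, $\mathcal G$ is generated by $\mathcal G_{s,t}$ and $\mathcal G_{0,s}\vee\mathcal G_{t,\infty}$. The former is contained in $\mathcal F_{s,t}$, and the latter is independent of $\mathcal F_{s,t}$. Consequently,

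$$
\Pi\xi=\mathbb E(\xi\mid\mathcal G_{s,t})\qquad\text{if $\xi$ is $\mathcal F_{s,t}$-measurable.} \tag{3.1}
$$

For $f,g\in H$, let $v_t(f,g)$ be the squared distance from $\langle X_tf,g\rangle$ to $L_2(\mathcal G)$:

$$
v_t(f,g)=\mathbb E\,|\langle R(X_tf),g\rangle|^2=\mathbb E\,|\langle f,R(X_t^*g)\rangle|^2 .
$$

This is a nonnegative quadratic form in each of $f$ and $g$, bounded by $\|f\|^2\|g\|^2$. It is jointly continuous in $(t,f,g)$, because for $s\le t$

$$
\|\langle X_tf,g\rangle-\langle X_sf,g\rangle\|_2
=\|\langle X_sf,(X_{s,t}^*-1)g\rangle\|_2
\le\|f\|\,\|(X^*_{t-s}-1)g\|_2 .
$$

Our aim is to show that $v=0$.

**3.2 Lemma.** *Let $g\in D_*$ and $f\in H$. Then $v_\delta(f,g)/\delta$ is bounded by $c_g^2\|f\|^2$ and tends to $0$ as $\delta\to0+$.*

**Proof.** The constant $\langle f,g\rangle$ belongs to $L_2(\mathcal G)$. By (2.1), its distance from $\langle X_\delta f,g\rangle=\langle f,X_\delta^*g\rangle$ is at most $c_g\|f\|\sqrt\delta$. This proves the bound.

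For $f\in D$, Lemma 2.2 gives $v_\delta(f,g)=O(\delta^2)$. So the seminorms $f\mapsto(v_\delta(f,g)/\delta)^{1/2}$ are all dominated by $c_g\|f\|$ and tend to $0$ on a dense set. Hence they tend to $0$ everywhere. ∎

In the next lemma the non-random functions $v_t$ and $v_\delta$ are evaluated at random vectors.

**3.3 Lemma.** *For all $f,g\in H$ and $t,\delta\ge0$,*

$$
v_{t+\delta}(f,g)\le\mathbb E\,v_t(f,X_\delta^*g)+\mathbb E\,v_\delta(X_tf,g).
$$

**Proof.** Put $\xi=X_tf$ and $\eta=X^*_{t,t+\delta}g$, so that $\langle X_{t+\delta}f,g\rangle=\langle\xi,\eta\rangle$. Since $\langle\Pi\xi,\Pi\eta\rangle\in L_2(\mathcal G)$, the number $v_{t+\delta}(f,g)$ is at most the squared norm of

$$
\langle\xi,\eta\rangle-\langle\Pi\xi,\Pi\eta\rangle=\langle R\xi,\eta\rangle+\langle\Pi\xi,R\eta\rangle .
$$

For non-random $y,z\in H$, the variables $\langle R\xi,y\rangle=R\langle\xi,y\rangle$ and $\langle\Pi\xi,z\rangle=\Pi\langle\xi,z\rangle$ are orthogonal. Hence

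$$
\mathbb E\,\big|\langle R\xi,y\rangle+\langle\Pi\xi,z\rangle\big|^2\le v_t(f,y)+\mathbb E\,|\langle\xi,z\rangle|^2 .
$$

By (3.1), the pair $(\xi,\Pi\xi)$ is $\mathcal F_{0,t}$-measurable and the pair $(\eta,\Pi\eta)$ is $\mathcal F_{t,t+\delta}$-measurable. The pairs are thus independent, and we may substitute $y=\eta$, $z=R\eta$ and average:

$$
v_{t+\delta}(f,g)\le\mathbb E\,v_t(f,\eta)+\mathbb E\,|\langle\xi,R\eta\rangle|^2 .
$$

The shift $T_t$ carries $X_\delta^*g$ to $\eta$ and $\mathcal G_{0,\delta}$ to $\mathcal G_{t,t+\delta}$. So $\eta$ is distributed as $X^*_\delta g$ and, by (3.1), $R\eta$ is distributed as $R(X_\delta^*g)$. The first term is therefore $\mathbb E\,v_t(f,X^*_\delta g)$. Conditioning on $\xi$ shows that the second is $\mathbb E\,v_\delta(\xi,g)$. ∎

## 4. A maximum principle

By Sect. 3, a time step of length $\delta$ creates only $o(\delta)$ of conditional variance. One cannot simply add up these errors: the estimate is not uniform in $g$, and the random vector $X^*_\delta g$ need not lie in $D_*$. In the next lemma, convexity replaces this vector by its mean $x_\delta^*g$, which does lie in $D_*$.

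**4.1 Lemma.** *Let $Q\ge0$ be a compact operator on $H$, and let $q(g)=\langle Qg,g\rangle$. Suppose that for each $g\in D_*$*

$$
e^\delta q(g)\le\mathbb E\,q(X^*_\delta g)+o(\delta)\qquad(\delta\to0+). \tag{4.2}
$$

*Then $Q=0$.*

**Proof.** Put $\lambda=\|Q\|$ and $p(g)=\lambda\|g\|^2-q(g)$. The quadratic form $p$ is nonnegative, hence convex. By compactness there is a unit vector $g_0$ with $q(g_0)=\lambda$, that is, $p(g_0)=0$.

Unitarity and Jensen's inequality give

$$
\mathbb E\,q(X_\delta^*g)=\lambda\|g\|^2-\mathbb E\,p(X_\delta^*g)\le q(g)+p(g)-p(x_\delta^*g).
$$

Together with (4.2), this yields

$$
\delta\,q(g)\le p(g)-p(x^*_\delta g)+o(\delta)\qquad\text{for each } g\in D_* .
$$

For $g\in D_*$ and $t\ge0$, apply this to the vector $x_t^*g\in D_*$. The function $t\mapsto p(x_t^*g)$ is continuously differentiable, and we get $q(x_t^*g)\le-\frac{d}{dt}\,p(x_t^*g)$. Integrating and using $p\ge0$,

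$$
\int_0^1q(x_t^*g)\,dt\le p(g).
$$

Both sides are continuous in $g\in H$, so the inequality extends from $D_*$ to all of $H$. Take $g=g_0$. The right-hand side vanishes, while the integrand is nonnegative, continuous, and equal to $\lambda$ at $t=0$. Hence $\lambda=0$. ∎

**4.3 Lemma.** *For every $t\ge0$, $X_t$ is $\mathcal G_{0,t}$-measurable.*

**Proof.** Fix $f\in H$, and define a bounded operator $Q\ge0$ by

$$
\langle Qg,g\rangle=q(g)=\int_0^\infty e^{-t}\,v_t(f,g)\,dt .
$$

Summing over an orthonormal basis, we find

$$
\operatorname{tr}Q=\int_0^\infty e^{-t}\,\|R(X_tf)\|_2^2\,dt\le\|f\|^2 ,
$$

so $Q$ is compact. For $g\in D_*$, Lemmas 3.2 and 3.3 give

$$
\begin{aligned}
e^\delta q(g)&=\int_0^\delta e^{\delta-t}\,v_t(f,g)\,dt+\int_0^\infty e^{-t}\,v_{t+\delta}(f,g)\,dt\\
&\le O(\delta^2)+\mathbb E\,q(X_\delta^*g)+\int_0^\infty e^{-t}\,\mathbb E\,v_\delta(X_tf,g)\,dt .
\end{aligned}
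$$

By Lemma 3.2, $v_\delta(X_tf,g)/\delta$ is bounded by $c_g^2\|f\|^2$ and tends to $0$ for every $t$ and $\omega$. By bounded convergence, the last integral is $o(\delta)$. Thus (4.2) holds, and $Q=0$.

Since $v_t$ is continuous in $t$ and $f$ was arbitrary, $v_t(f,g)=0$ for all $t,f,g$. By (3.1), every matrix element of $X_t$ is $\mathcal G_{0,t}$-measurable. Matrix elements generate the Borel $\sigma$-field of $\mathrm U(H)$, which proves the lemma. ∎

**Proof of Theorem 1.3.** Let $X$ be a faithful continuous representation in $\mathrm U(H)$. By Lemma 4.3 and 1.2(f), $\mathcal F_{0,t}=\mathcal G_{0,t}$ for all $t\ge0$. Let $\mathcal B$ be the set of real and imaginary parts of all $B^{f,g}$. By Lemma 2.2 these are continuous representations in $\mathbb R$. It remains to pack them into $l_2$.

For any centered, square integrable representation $B$ in $\mathbb R$, the function $t\mapsto\|B_{0,t}\|_2^2$ is additive and nonnegative. Hence

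$$
\|B_{0,t}\|_2^2=t\,\|B_{0,1}\|_2^2 . \tag{4.4}
$$

Choose $B^1,B^2,\dots\in\mathcal B$ such that the variables $B^k_{0,1}$ are $L_2$-dense in $\{B_{0,1}:B\in\mathcal B\}$. By (4.4), applied to $B-B^k$, each $B_{0,s}$ with $B\in\mathcal B$ is an $L_2$-limit of variables $B^k_{0,s}$. So the variables $B^k_{0,s}$, $k\ge1$, $0\le s\le t$, generate $\mathcal G_{0,t}=\mathcal F_{0,t}$.

Multiply the $B^k$ by positive constants so that the numbers $\sigma_k=\|B^k_{0,1}\|_2$ satisfy $\sum_k\sigma_k^2<\infty$, and put

$$
Y_{s,t}=(B^1_{s,t},B^2_{s,t},\dots).
$$

Then $\mathbb E\|Y_{s,t}\|^2=(t-s)\sum_k\sigma_k^2$, so $Y$ is a faithful representation in $l_2$. For any $\varepsilon>0$ and $N\ge1$,

$$
\frac1t\,P\big(\|Y_{0,t}\|>2\varepsilon\big)\le\sum_{k\le N}\frac1t\,P\big(|B^k_{0,t}|>\varepsilon/N\big)+\frac1{\varepsilon^2}\sum_{k>N}\sigma_k^2 .
$$

Letting $t\to0+$ and then $N\to\infty$ shows that $Y$ is continuous.

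Conversely, let $Y$ be a faithful continuous representation in $l_2$. Take an orthonormal basis $(e_{k,m})_{k,m\ge1}$ of $H$, and define a continuous homomorphism $U:l_2\to\mathrm U(H)$ by

$$
U(y)\,e_{k,m}=e^{iy_k/m}\,e_{k,m}.
$$

Then $U(Y_{s,t})$ is a continuous representation in $\mathrm U(H)$. It is faithful, since $y_k=\lim_{m\to\infty}m\operatorname{Im}\langle U(y)e_{k,m},e_{k,m}\rangle$ recovers $y$ measurably from $U(y)$. ∎

**4.5 Note.** Any finitely many of the $B^k$ form a centered Brownian motion in a Euclidean space, which is Gaussian. Gram–Schmidt orthogonalization of the $B^k_{0,1}$ therefore replaces the $B^k$ by at most countably many independent standard Brownian motions with the same filtration as $X$.

**4.6 Note.** Condition 1.2(e) was used only to obtain the same condition for the new representation. The proof therefore also gives Theorem 1.3 with the word "continuous" omitted, which covers unitary processes with jumps.
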